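# Derivative non-linear Schrödinger equation: rational solitons of every order on finite-gap backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rational solitons of arbitrary order for the derivative non-linear Schrödinger equation on finite-gap backgrounds of any genus $g$ with real branch points. They are smooth and bounded, and they exhaust the algebro-geometric solutions whose spectral polynomial has only positive zeros of odd multiplicity. At large times each of them splits into single solitons, with an error $O(|t|^{-1/3})$ uniform in $x$. The solitons travel in up to $2g+2$ trains, sit at the real zeros of Yablonskii–Vorob'ev polynomials and suffer no phase shift. We also determine which are bright and which are dark, and compute the excess mass exactly.

*Keywords*: derivative non-linear Schrödinger equation, finite-gap solutions, Darboux transformations, rational solitons, soliton resolution.

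## 1. Introduction

The subject of this paper is the derivative non-linear Schrödinger (DNLS) equation
$$im_t-m_{xx}-i\left(|m|^2m\right)_x=0. \tag{1}$$
It models Alfvén waves in plasmas and short pulses in optical fibres, and was integrated by Kaup and Newell [2].

Albares, Estévez and Lejarreta [1] used the singular manifold method to build rational one- and two-soliton solutions on a plane wave. They showed that the two-soliton solution separates into two single solitons. The Darboux transformations of (1) go back to [3–5], and their degenerate forms give higher-order solutions on zero and plane-wave backgrounds [6, 7].

On elliptic backgrounds, Chen and Pelinovsky [8] used one- and two-fold transformations and found that a stable periodic wave carries four algebraic solitons. Ling and Tang [9] obtained the asymptotics of $N$-fold transformations of elliptic waves at distinct eigenvalues. For the related massive Thirring model, a hierarchy of algebraic solitons is known on the zero background [10], and its analogue on a non-zero background is posed as an open problem in [11].

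Here both the genus of the background and the order $N_j$ at each of its $2g+2$ branch points are arbitrary. We prove that the $j$-th branch point produces exactly $\lceil N_j/2\rceil$ solitons as $t\to\pm\infty$, located at
$$x=v_jt+z\left(-\tfrac34\gamma_jt\right)^{1/3}+O(1).$$
Here $z$ runs over the real zeros of the $N_j$-th Yablonskii–Vorob'ev polynomial, the speeds $v_j$ are distinct, and $\gamma_j\ne0$. The solutions of [1] are the case $g=0$, $N_j\le1$. We have not found this asymptotic law in the literature even for $g=0$. The idea of reading wave patterns from the zeros of special polynomials is taken from Yang and Yang, who applied it to rogue waves [12] and to rational solitons of the Sasa–Satsuma equation on a constant background [13].

Section 2 describes the backgrounds and their eigenfunctions, and Section 3 the Darboux transformations. The solitons and their asymptotics occupy Section 4. Section 5 proves that the family is complete. Some standard facts on the isospectral set are proved in the Appendix.

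## 2. Finite-gap backgrounds

### 2.1. Lax pair

Put $\lambda=\zeta^2$, $\sigma_3=\operatorname{diag}(1,-1)$ and $Q=\begin{pmatrix}0&m\\ \bar m&0\end{pmatrix}$. Equation (1) is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=i\lambda\sigma_3+\zeta Q,\qquad V=2\lambda U+i\lambda|m|^2\sigma_3+\zeta\left(|m|^2Q-i\sigma_3Q_x\right). \tag{2}$$

For $\zeta>0$ we call $f$ an *eigenfunction* if $\Psi[f]=(f,\bar f)^T$ solves (2). Eigenfunctions form a real two-dimensional space, and a non-zero one vanishes nowhere. A *family* at a point is an eigenfunction that depends analytically on $\lambda$ near that point. A bar on a polynomial or power series conjugates its coefficients.

### 2.2. Lax matrices

A solution on $\mathbb R^2$ is *algebro-geometric* if it has a Lax matrix
$$L=\begin{pmatrix}iA&\zeta B\\ \zeta\bar B&-iA\end{pmatrix},\qquad L_x=[U,L],\quad L_t=[V,L]. \tag{3}$$
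Here $A=\lambda^{g+1}+A_1\lambda^g+\cdots$ is a real polynomial and $B=B_0\lambda^g+B_1\lambda^{g-1}+\cdots$ is a complex one; see [14, 15] for this class. The *spectral polynomial* $\det L=A^2-\lambda B\bar B$ does not depend on $x,t$.

A *background* $m_0$ is an algebro-geometric solution with spectral polynomial
$$R(\lambda)=\prod_{j=1}^{2g+2}(\lambda-E_j),\qquad 0<E_1<\dots<E_{2g+2}.$$
We write $\zeta_j=\sqrt{E_j}$ and $E=\sum_jE_j$. The $g+1$ intervals $(E_{2k-1},E_{2k})$ are the *gaps*.

Let $\mathcal T$ be the set of matrices of the form (3) with determinant $R$. Put $M_k=(\lambda^{k-g-1}L)_+$, where $+$ keeps the positive powers of $\zeta$. The Appendix shows two things:

- The flows $\partial_kL=[M_k,L]$ commute, and the systems $\partial_k\Psi=M_k\Psi$ are compatible.
- Each component of $\mathcal T$ is a torus $\mathbb R^{g+1}/\Lambda$ whose coordinates are the times $t_1,\dots,t_{g+1}$ of the first $g+1$ flows.

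The equation $L_x=[U,L]$ contains $B_x=2i(\lambda B-m_0A)$. Together with $\det L=R$ this gives
$$B_0=m_0,\qquad 2B_1=2A_1m_0-i\partial_xm_0,\qquad 2A_1=|m_0|^2-E.$$
Hence $U=M_1$ and $V=2M_2+EM_1$. Conversely, every orbit of $\partial_x=\partial_1$, $\partial_t=2\partial_2+E\partial_1$ on $\mathcal T$ defines a background $m_0=B_0$. Backgrounds are therefore smooth and quasi-periodic.

### 2.3. Bloch eigenfunctions and velocities

Consider the oval $y^2=-R(\lambda)$ over a closed gap. On it $\lambda|B|^2=A^2+y^2$. This quantity never vanishes, since otherwise $R$ would have a double zero. In particular $A(E_j)\ne0$, and
$$w=\frac{y-iA}{\zeta B}$$
has modulus one. The equation $L\Psi[f]=y\Psi[f]$ is equivalent to $\bar f=wf$. Let $F$ be the eigenfunction with $F(0,0)=w(0,0)^{-1/2}$. Since $L$ maps solutions to solutions, $\bar F=wF$ everywhere.

Extend $F$ to the times $t_1,\dots,t_{g+1}$. Translation by a period in $\Lambda$ preserves $w$ and the linear systems, so it multiplies $F$ by a real constant. Thus $\log|F|$ is a linear function plus a periodic one. For $g=0$, the additional matrix $M_2=\lambda L$ only multiplies $F$ by $e^{\lambda yt_2}$. Since $F^2=|F|^2/w$, we obtain
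$$F=e^{px+qt}\,\Xi(x,t). \tag{4}$$
Here $p,q$ are real and analytic on the oval. The functions $\Xi$ and $1/\Xi$ are bounded in $(x,t)$, as are their derivatives in $x$, $t$ and along the oval.

Let $F_\pm$ correspond to $(\lambda,\pm y)$ with $y\ne0$, and put $\Phi=(\Psi[F_+],\Psi[F_-])$. Its determinant $-2yF_+F_-/(\zeta B)$ is constant in $x,t$. Hence $p$ and $q$ are odd in $y$.

We compute them by averaging, as in [16]. We have $\partial_x(\Phi^{-1}\Phi_\lambda)=\Phi^{-1}U_\lambda\Phi$, and likewise for $t$ and $V$. Taking $(1,1)$ entries,
$$(\Phi^{-1}\Phi_\lambda)_{11}=p_\lambda x+q_\lambda t+O(1),\qquad (\Phi^{-1}U_\lambda\Phi)_{11}=\frac{\operatorname{tr}(LU_\lambda)}{2y}.$$
So $2yp_\lambda$ is the $x$-mean of $\operatorname{tr}(LU_\lambda)$, and $2yq_\lambda$ is the $t$-mean of $\operatorname{tr}(LV_\lambda)$. These traces are polynomials:
$$\operatorname{tr}(LU_\lambda)=-2A+\operatorname{Re}(\bar m_0B),$$
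$$\operatorname{tr}(LV_\lambda)=-2(4\lambda+|m_0|^2)A+\operatorname{Re}\left[(6\lambda\bar m_0+|m_0|^2\bar m_0+i\partial_x\bar m_0)B\right].$$
Therefore
$$dp=-\frac{P\,d\lambda}{y},\qquad dq=-\frac{4S\,d\lambda}{y}, \tag{5}$$
with real polynomials $P=\lambda^{g+1}+\cdots$ and $S=\lambda^{g+2}-\frac E2\lambda^{g+1}+\cdots$, the same for all gaps.

Since $p$ and $q$ vanish at every $E_j$, the integrals of $P/\sqrt{-R}$ and $S/\sqrt{-R}$ over each gap are zero. Thus every non-zero real combination of $P$ and $S$ has a zero in each open gap. It follows that $P$ and $S$ are determined by $R$, and that $P(E_j)\neq0$. Define
$$v(\lambda)=-\frac{4S(\lambda)}{P(\lambda)},\qquad v_j=v(E_j).$$

We now count zeros, as is done for Whitham equations [17]. The polynomial $4S+v_jP$ has degree $g+2$. It vanishes at $E_j$ and in each of the $g+1$ open gaps, so these zeros are simple and there are no others. Consequently
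$$v_i\ne v_j\quad(i\ne j),\qquad v'(E_j)\neq0. \tag{6}$$

### 2.4. Expansion at a branch point

By (5), $dp/dy=2P/R'$, so $\kappa=p$ is a local parameter at $E_j$. The function $\lambda$ is even in $\kappa$, while $y$ and $q$ are odd:
$$\lambda=E_j+\ell_j\kappa^2+\cdots,\qquad q=q_j(\kappa)=-v_j\kappa+\gamma_j\kappa^3+\cdots,$$
$$\ell_j=-\frac{R'(E_j)}{4P(E_j)^2},\qquad \gamma_j=-\frac{\ell_jv'(E_j)}{3}\ne0. \tag{7}$$

Write $F_j,\Xi_j$ for $F,\Xi$ near $E_j$, and let a second subscript denote a Taylor coefficient in $\kappa$. Put
$$\xi_j=(\bar\Xi_j,\zeta\Xi_j),\qquad W_j=\det(\xi_{j,0},\xi_{j,1}),$$
$$\alpha_j=\frac{\ell_j\,\Xi_{j,0}^2}{E_jW_j},\qquad \beta_j=\frac{\det(\xi_{j,0},\xi_{j,2})}{W_j}.$$
Up to a constant, $W_j$ is the Wronskian of the eigenfunctions $F_j$ and $\partial_\kappa F_j$ at $\kappa=0$. It is therefore independent of $x,t$. Differentiating $\bar\Xi=w\Xi$ in $\kappa$ gives, with all polynomials evaluated at $E_j$,
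$$W_j=-\frac{R'\,\Xi_{j,0}^2}{2PB}=-\frac{i\zeta_jR'\,|\Xi_{j,0}|^2}{2PA}\neq0 .$$
Also $\operatorname{Re}\det(\xi_{j,0},\xi_{j,2})=\ell_j|\Xi_{j,0}|^2/(2\zeta_j)$. Hence
$$\alpha_j=\frac{B(E_j)}{2E_jP(E_j)},\qquad \operatorname{Im}\beta_j=-\frac{A(E_j)}{4E_jP(E_j)}. \tag{8}$$
Both $\alpha_j$ and $\beta_j$ are bounded together with their derivatives. By compactness of $\mathcal T$, $|\operatorname{Im}\beta_j|$ is bounded below by a positive constant.

## 3. Darboux transformations

In this section the seed $m_0$ may be any smooth solution of (1) on $\mathbb R^2$.

### 3.1. Elementary transformation

Let $f_*\ne0$ be an eigenfunction at $\zeta_*>0$, and put $w_*=\bar f_*/f_*$. In our gauge, the one-fold transformation of [3–5] states that
$$D=\begin{pmatrix}\zeta w_*&-\zeta_*\\-\zeta_*&\zeta\bar w_*\end{pmatrix}$$
maps solutions of (2) for $m_0$ to solutions of (2) for $\tilde m=w_*^2m_0+2i\zeta_*w_*$, and that $\tilde m$ solves (1). As $f_*$ has no zeros, $\tilde m$ is smooth. The equation $\partial_xf_*=i\zeta_*^2f_*+\zeta_*m_0\bar f_*$ gives
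$$|\tilde m|^2=|m_0|^2+4\,\partial_x\arg f_*. \tag{9}$$
Moreover $D\Psi[f_*]=0$ at $\zeta_*$, and $\det D=\lambda-\zeta_*^2$.

### 3.2. Iterated eigenfunctions

Take a family $f_j$ at each $E_j$, non-zero at $E_j$, and integers $K_j\ge0$ with sum $K$. We perform $2K_j$ elementary steps at each $E_j$.

In a step at $E_j$, $f_*$ is the current $f_j$ evaluated at $E_j$. We then replace $\Psi[f_i]$ by $D\Psi[f_i]$ for $i\ne j$, and $\Psi[f_j]$ by $D\Psi[f_j]/(\lambda-E_j)$. The new families are non-zero at their base points, because $D$ is invertible at $E_i$ and $D^{-1}$ has only a simple pole at $E_j$.

The process ends with a smooth solution $m$. The product of the matrices $D$ is
$$\mathcal D=\begin{pmatrix}a&\zeta b\\ \zeta\bar b&\bar a\end{pmatrix},\qquad \deg a\le K,\quad\deg b<K,\quad a(0)=\prod_jE_j^{K_j}, \tag{10}$$
where $a,b$ are polynomials in $\lambda$. It satisfies
$$\mathcal D\Psi[f_j]=O\big((\lambda-E_j)^{2K_j}\big). \tag{11}$$
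The coefficient of $\lambda^K$ in $a$ is $\prod w_*$, and $\det\mathcal D=\prod_j(\lambda-E_j)^{2K_j}$. Taking determinants gives the following fact.

**(B)** If $f_j,u$ is a basis of families at $E_j$ for $m_0$, then $(\lambda-E_j)^{-2K_j}\mathcal D\Psi[f_j]$ and $\mathcal D\Psi[u]$ form a basis of families for $m$.

### 3.3. $\tau$-function

Let $\tau$ be the $2K\times2K$ determinant whose rows are, for each $j$, the first $2K_j$ Taylor coefficients at $\lambda=E_j$ of
$$\left(\bar f_j,\ \zeta f_j,\ \lambda\bar f_j,\ \lambda\zeta f_j,\ \dots,\ \lambda^{K-1}\bar f_j,\ \lambda^{K-1}\zeta f_j\right).$$
Let $\omega$ be the same determinant with the first entry replaced by $f_j/\zeta$. Condition (11) reads
$$b\,\bar f_j+\frac{a-a(0)}{\lambda}\,\zeta f_j=-a(0)\frac{f_j}{\zeta}+O\big((\lambda-E_j)^{2K_j}\big).$$
This is a linear system for the remaining coefficients of $a$ and $b$, with determinant $\tau$.

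Suppose that, at some $(x,t)$, the row $(a^\circ,\zeta b^\circ)$ solves the homogeneous system, so that $a^\circ(0)=0$. Then $(a^\circ,\zeta b^\circ)\mathcal D^{-1}$ is regular at each $\zeta_j$ by (B), and at $-\zeta_j$ by parity. It is bounded at infinity and vanishes at $\zeta=0$, so it is zero. Hence $\tau\ne0$.

Cramer's rule now gives $b(0)/a(0)=-\omega/\tau$ and $\prod w_*=\bar\tau/\tau$. The term of order $\zeta$ in $\mathcal D_x+\mathcal DU[m_0]=U[m]\mathcal D$ gives $m=m_0+\partial_x\big(b(0)/a(0)\big)$. Summing (9) over the steps, we arrive at the following statement.

**Proposition 1.** *The function $\tau$ vanishes nowhere on $\mathbb R^2$, and $\mathcal D$ is the only matrix satisfying (10) and (11). The function*
$$m=m_0-\partial_x\left(\frac{\omega}{\tau}\right) \tag{12}$$
*is a smooth solution of (1). It satisfies $|m|^2=|m_0|^2+4\,\partial_x\arg\tau$ and $|m|\le|m_0|+4\sum_jK_j\zeta_j$.*

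## 4. Rational solitons

### 4.1. Seed eigenfunctions

Let $m_0$ be a background and $\mathbf N=(N_1,\dots,N_{2g+2})$ a non-zero vector of non-negative integers. Indices with $N_j=0$ are omitted below. Choose real constants $c_{j,1},c_{j,3},\dots,c_{j,2N_j-1}$ and put
$$\theta_j=\kappa x+q_j(\kappa)t+\sum_kc_{j,k}\kappa^k=\sum_{k\ \mathrm{odd}}\theta_{j,k}\kappa^k,\qquad e^{\theta_j}\Xi_j=G_j^++\kappa G_j^-,$$
where $G_j^\pm$ are even in $\kappa$. They are families at $E_j$, and they form a basis because $W_j\ne0$.

The *rational soliton of order $\mathbf N$* is the solution (12) with
$$K_j=\lceil N_j/2\rceil,\qquad f_j=\begin{cases}G_j^+,&N_j\text{ odd},\\ G_j^-,&N_j\text{ even}.\end{cases} \tag{13}$$
By Proposition 1 it is smooth and bounded for all values of the constants. Constants $c_{j,k}$ with $k>2N_j-1$ would not enter $\tau$ or $\omega$.

From now on we take Taylor coefficients in $\kappa^2$ instead of $\lambda-E_j$. This multiplies $\tau$ and $\omega$ by the same non-zero real constant. We write $X_j=\theta_{j,1}=x-v_jt+c_{j,1}$.

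### 4.2. First order and one-soliton solution

If $N_j=1$ and all other orders vanish, the $2\times2$ determinants are $\tau=W_j(X_j+\beta_j)$ and $\omega=W_j\alpha_j$. Thus, for every real $c$, $m_0+\Sigma_j(x,t;c)$ is an exact solution, where
$$\Sigma_j(x,t;c)=-\partial_x\left(\frac{\alpha_j(x,t)}{x-v_jt+c+\beta_j(x,t)}\right). \tag{14}$$
This is a soliton with algebraic tails and mean speed $v_j$. Its denominator plays the role of the singular manifold of [1].

### 4.3. Higher orders

Put $\mathbf r_j=(\xi_j,\lambda\xi_j,\dots,\lambda^{K-1}\xi_j)$ and $e^{\theta_j}=\sum_kh_k\kappa^k$, with $h_k=0$ for $k<0$. The rows of $\tau$ belonging to $E_j$ are $\sum_lh_{n-l}\,\mathbf r_{j,l}$. Here $n=0,2,\dots,2N_j$ for odd $N_j$, and $n=1,3,\dots,2N_j-1$ for even $N_j$.

Expand by multilinearity. A choice of orders $l_1<\dots<l_{2K_j}$ corresponds to the partition $\nu_j$ with parts $l_k-k+1$. Its coefficient $\det(h_{n-l})$ is the Jacobi–Trudi determinant of the skew Schur polynomial $s_{\delta_j/\nu_j}$, where $\delta_j=(N_j,N_j-1,\dots,1)$. Therefore
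$$\tau=\sum_{\nu}\Delta_\nu\prod_js_{\delta_j/\nu_j}(\theta_j),\qquad \omega=\sum_{\nu}\Delta'_\nu\prod_js_{\delta_j/\nu_j}(\theta_j). \tag{15}$$
Here $\Delta_\nu$ is the determinant of the chosen rows $\mathbf r_{j,l}$, and $\Delta'_\nu$ is its analogue with first column $\Xi_j/\zeta$. These coefficients and their $x$-derivatives are bounded.

If $\theta_{j,k}$ has weight $k$, then $s_{\delta_j/\nu_j}$ is homogeneous of weight $d_j-|\nu_j|$, where $d_j=N_j(N_j+1)/2$. Also $s_{\delta_j/(1)}=\partial s_{\delta_j}/\partial\theta_{j,1}$.

We need the coefficients with $|\nu|\le1$. Let $\emptyset$ mean that all partitions are empty, and let $(j)$ mean that the only non-empty one is $\nu_j=(1)$.

**The coefficient $\Delta_\emptyset$.** Identify a column vector with a pair $\mathbf b(\lambda)$ of polynomials of degree less than $K$, so that $\mathbf r_i$ acts on it as $\xi_i\cdot\mathbf b(\lambda)$. The matrix of $\Delta_\emptyset$ is then a composition of two maps.

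- The first takes $\mathbf b$ to its first $K_i$ Taylor coefficients in $\kappa^2$ at each $E_i$. It is constant, and invertible by Hermite interpolation.
- The second is block triangular, with $K_i$ diagonal blocks of determinant $W_i$ for each $i$.

So $\Delta_\emptyset$ is a non-zero constant.

**The coefficient $\Delta_{(j)}$.** Put $\Pi=\prod_i(\lambda-E_i)^{K_i}$, and write $\Pi/(\lambda-E_j)=C\kappa^{2K_j-2}(1+O(\kappa^2))$ near $E_j$. The pair
$$\mathbf b=\frac{\Pi(\lambda)}{CW_j(\lambda-E_j)}\left(-\zeta_j\Xi_{j,0},\ \bar\Xi_{j,0}\right)$$
satisfies $\xi_i\cdot\mathbf b=O(\kappa^{2K_i})$ for $i\neq j$, and
$$\xi_j\cdot\mathbf b=\kappa^{2K_j-1}(1+\beta_j\kappa+\cdots).$$
Hence $\Delta_\emptyset\mathbf b$ is the vector of cofactors of the row $\mathbf r_{j,2K_j-1}$. Replacing that row by $\mathbf r_{j,2K_j}$ gives $\Delta_{(j)}=\beta_j\Delta_\emptyset$.

**The coefficients of $\omega$.** By column operations, the first column may be replaced by $\Pi(\lambda)\Xi/(\Pi(0)\zeta)$. This column is zero in $\Delta'_\emptyset$. In $\Delta'_{(j)}$ its only non-zero entry is $C\ell_j\Xi_{j,0}/(\Pi(0)\zeta_j)$. The cofactor of that entry is $\Delta_\emptyset$ times the first component of $\mathbf b(0)$, namely $\Delta_\emptyset\Pi(0)\zeta_j\Xi_{j,0}/(CE_jW_j)$.

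In summary,
$$\Delta_{(j)}=\beta_j\Delta_\emptyset,\qquad \Delta'_\emptyset=0,\qquad \Delta'_{(j)}=\alpha_j\Delta_\emptyset. \tag{16}$$
The ratios are those of the one-soliton solution, whatever $\mathbf N$ is. This is why no phase shifts will appear.

### 4.4. Asymptotic behaviour

Let $Y_N$ be the Yablonskii–Vorob'ev polynomials: $Y_1=z$, $Y_2=z^3+4$, $Y_3=z^6+20z^3-80$, and so on. We use three known facts.

- $Y_N(z)$ is a non-zero constant multiple of $s_{(N,\dots,1)}$ evaluated at $\theta=z\kappa-\frac43\kappa^3$, and has degree $N(N+1)/2$ [18].
- Its zeros are simple [19].
- Exactly $\lceil N/2\rceil$ of its zeros are real [20].

Put $T_j=(-\frac34\gamma_jt)^{1/3}$, with the real cube root. By homogeneity,
$$H_j(X):=s_{\delta_j}\big|_{\theta=X\kappa+\gamma_jt\kappa^3}=\mathrm{const}\cdot\prod_{Y_{N_j}(z)=0}(X-zT_j).$$
We compare $\tau$ and $\omega$ with
$$\tau_*=\prod_jH_j(X_j+\beta_j),\qquad \omega_*=\tau_*\sum_j\sum_{Y_{N_j}(z)=0}\frac{\alpha_j}{X_j+\beta_j-zT_j}.$$
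For $|t|\ge1$ put
$$\rho_j=|X_j|+|t|^{1/3},\qquad \rho=\min_j\rho_j,\qquad \mathcal N=\prod_j\rho_j^{d_j}.$$

**Upper bound.** We have $\theta_{j,3}=\gamma_jt+c_{j,3}$ and $\theta_{j,k}=O(t)=O(\rho_j^3)$ for $k\ge5$. None of these depends on $x$. Hence $s_{\delta_j/\nu_j}=O(\rho_j^{d_j-|\nu_j|})$. Dropping $c_{j,3}$ and the $\theta_{j,k}$ with $k\ge5$ changes it by $O(\rho_j^{d_j-|\nu_j|-2})$.

The terms of (15) with $|\nu|\ge2$ are thus $O(\mathcal N\rho^{-2})$. By (16), the other terms agree to this accuracy with the Taylor expansions of $\tau_*$ and $\omega_*$ in the $\beta_j$. Therefore
$$\frac{\tau}{\Delta_\emptyset}-\tau_*=O(\mathcal N\rho^{-2}),\qquad \frac{\omega}{\Delta_\emptyset}-\omega_*=O(\mathcal N\rho^{-2}). \tag{17}$$
The same bounds hold for the $x$-derivatives, because all coefficients have bounded $x$-derivatives.

**Lower bound.** Fix a small $\eta>0$ and let $|t|$ be large. A factor $X_j+\beta_j-zT_j$ of $\tau_*$ has modulus at least $\mathrm{const}\cdot\rho_j$, unless $z$ is real and $|X_j-zT_j|\le\eta|t|^{1/3}$.

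For each $x$ there is at most one such exceptional pair $(j,z)$. This follows from the simplicity of the zeros, from $\gamma_j\ne0$, and from $v_i\neq v_j$. For the exceptional pair $\rho_j=O(\rho)$, and the factor has modulus at least $|\operatorname{Im}\beta_j|$, which is bounded below. Hence
$$|\tau_*|\ge\mathrm{const}\cdot\mathcal N/\rho. \tag{18}$$
Since every factor is bounded away from zero, the functions $\partial_x\tau_*/\tau_*$, $\omega_*/\tau_*$ and $\partial_x(\omega_*/\tau_*)$ are bounded.

Dividing (17) by (18) gives
$$\frac{\tau}{\Delta_\emptyset\tau_*}=1+O(\rho^{-1}),\qquad \partial_x\left(\frac{\omega}{\tau}\right)=\partial_x\left(\frac{\omega_*}{\tau_*}\right)+O(\rho^{-1}). \tag{19}$$
Now $\rho\ge|t|^{1/3}$, and each non-real $z$ contributes $O(|t|^{-1/3})$ to $\partial_x(\omega_*/\tau_*)$. Substitution in (12) proves our main result.

**Theorem 2.** *On any background, every rational soliton of order $\mathbf N$ is smooth and bounded. As $t\to\pm\infty$, uniformly in $x\in\mathbb R$,*
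$$m(x,t)=m_0(x,t)+\sum_{j}\ \sum_{\substack{z\in\mathbb R\\ Y_{N_j}(z)=0}}\Sigma_j\big(x,t;\,c_{j,1}-zT_j\big)+O\big(|t|^{-1/3}\big). \tag{20}$$
*The $j$-th train consists of $\lceil N_j/2\rceil$ copies of the soliton (14). The speeds $v_j$ of the trains are pairwise distinct.*

The same formula holds at both ends of the time axis. The positions in a train depend neither on the other trains nor on the constants $c_{j,k}$ with $k\ge3$, and the background is not shifted. Since $T_j$ is odd in $t$, the outgoing positions within a train are the mirror image of the incoming ones.

### 4.5. Bright and dark solitons

Put $\epsilon_j=\operatorname{sgn}\big(A(E_j)P(E_j)\big)$. It does not depend on $x,t$. By Proposition 1, the excess mass
$$\mathcal M=\int_{-\infty}^{\infty}\left(|m|^2-|m_0|^2\right)dx$$
is four times the increment of $\arg\tau$ along the real line.

By (15), $\tau=\mathrm{const}\cdot x^{\sum d_j}\big(1+O(1/|x|)\big)$, locally uniformly in $t$. So the improper integral exists, and the increment is a continuous function of $t$ with values in $\pi\mathbb Z$. It is therefore constant.

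For large $|t|$, (19) shows that it equals the increment of $\arg\tau_*$. Non-real zeros of $Y_{N_j}$ come in conjugate pairs, whose contributions cancel. By (8), each real zero contributes $\pi\epsilon_j$. In particular a single soliton has $\mathcal M=4\pi\epsilon_j$. We call it *bright* if $\epsilon_j=1$ and *dark* if $\epsilon_j=-1$.

For $\lambda>0$ outside the open gaps, neither $P$ nor $A$ vanishes, since $A^2=R+\lambda|B|^2$. Both are monic. Hence $\epsilon_{2k}=\epsilon_{2k+1}$ for $1\le k\le g$, and $\epsilon_{2g+2}=1$.

There are no other restrictions. For any signs $\eta_i$, define real polynomials $A,B$ by
$$A(\zeta^2)+\zeta B(\zeta^2)=\prod_i(\zeta+\eta_i\zeta_i).$$
This is a point of $\mathcal T$, and $2A(E_j)=\prod_i(\eta_j\zeta_j+\eta_i\zeta_i)$. For odd $j$ this number has the sign of $\prod_{i\ge j}\eta_i$, and these signs can be prescribed freely.

**Theorem 3.** *At all times, a rational soliton of order $\mathbf N$ has excess mass*
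$$\mathcal M=4\pi\sum_j\epsilon_j\left\lceil N_j/2\right\rceil .$$
*For each $R$, the sign patterns realized by its backgrounds are exactly the $2^{g+1}$ patterns with $\epsilon_{2k}=\epsilon_{2k+1}$ and $\epsilon_{2g+2}=1$.*

### 4.6. The plane wave

The seed of [1] is
$$m_0=j_0\exp\left\{\tfrac i2j_0^2(z_0^2-1)\left[x+\tfrac12j_0^2(z_0^2+1)t\right]\right\}.$$
For $z_0>0$, $z_0\ne1$, it is a background with $g=0$, $A=\lambda+j_0^2(1-z_0^2)/4$ and $B=m_0$. Here $P=\lambda-E/2$, $p=y$ and $q=(2\lambda+E)y$. With the upper sign for $j=1$,
$$E_j=\tfrac14j_0^2(1\mp z_0)^2,\qquad v_j=-j_0^2(1\mp z_0+z_0^2),$$
$$T_j=\mp\left(\frac{3t}{2j_0^2z_0}\right)^{1/3},\qquad \operatorname{Im}\beta_j=\frac1{j_0^2z_0(\pm1-z_0)}.$$
The orders $(1,0)$, $(0,1)$ and $(1,1)$ reproduce the solutions of [1], with $\tau$ replaced by its conjugate.

As a higher example, take $z_0<1$ and $\mathbf N=(3,2)$. This solution splits into two dark solitons, given by $z^3=-10\pm6\sqrt5$, and one bright soliton, given by $z^3=-4$. Its excess mass is $-4\pi$.

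## 5. Completeness of the family

We now characterize these solutions without reference to their construction. A Lax matrix acts on families, and we identify $f$ with $\Psi[f]$. Near a fixed $E_j$, put $\mu=\lambda-E_j$ and $\varepsilon=2K_j-N_j\in\{0,1\}$. The sign $\doteq$ means equality up to a non-vanishing real analytic function of $\mu$. Points with $N_j=0$ need no attention, because the Darboux matrices are invertible there.

### 5.1. From solitons to Lax matrices

The eigenvalue equation for $e^{\theta_j}\Xi_j$ gives $LG_j^+\doteq\mu G_j^-$ and $LG_j^-\doteq G_j^+$. Let $f$ be the family chosen in (13) and $u$ the other one. Then
$$Lf\doteq\mu^{\varepsilon}u,\qquad Lu\doteq\mu^{1-\varepsilon}f. \tag{21}$$
By (B), $\hat f=\mu^{-2K_j}\mathcal Df$ and $\hat u=\mathcal Du$ form a basis. The matrix $\mathcal L=\prod_i(\lambda-E_i)^{N_i}\,\mathcal DL\mathcal D^{-1}$ satisfies
$$\mathcal L\hat f\doteq\hat u,\qquad \mathcal L\hat u\doteq\mu^{2N_j+1}\hat f. \tag{22}$$
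So $\mathcal L$ is regular and non-zero at $\zeta_j$, and by parity at $-\zeta_j$. Conjugation by $\mathcal D$ preserves the symmetries and the leading term in (3). Hence $\mathcal L$ is a Lax matrix for $m$, with
$$\det\mathcal L=R(\lambda)\prod_j(\lambda-E_j)^{2N_j},\qquad \mathcal L(\zeta_j)\ne0\quad\text{for all }j. \tag{23}$$

### 5.2. From Lax matrices to solitons

Conversely, let a smooth solution $m$ have a Lax matrix satisfying (23). At $\zeta_j$ it is nilpotent and non-zero. Choose a family $\hat f$ with $\mathcal L\hat f\ne0$ at $E_j$, and put $\hat u=\mathcal L\hat f$. These form a basis, and (22) holds because $\mathcal L^2=-\det\mathcal L$.

Apply Proposition 1 to the seed $m$, with the families $\hat u$ and $K_j=\lceil N_j/2\rceil$. This gives a smooth solution $m_0$ and a matrix $\hat{\mathcal D}$. By (B), $f=\hat{\mathcal D}\hat f$ and $u=\mu^{-2K_j}\hat{\mathcal D}\hat u$ form a basis. In this basis
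$$L=\prod_i(\lambda-E_i)^{-N_i}\,\hat{\mathcal D}\mathcal L\hat{\mathcal D}^{-1}$$
satisfies (21). So $L$ is a polynomial Lax matrix with determinant $R$, and $m_0$ is a background.

The adjugate of $\hat{\mathcal D}$ has the form (10). It maps the Lax pair of $m_0$ to that of $m$, and sends $f$ to $O(\mu^{2K_j})$. By the uniqueness in Proposition 1, $m$ is given by (12) with the families $f$.

It remains to identify $f$. Write $F_j=F^++\kappa F^-$ with $F^\pm$ even in $\kappa$, and $f=a_+F^++a_-F^-$ with real analytic $a_\pm(\mu)$. For a real odd function $c(\kappa)$, the function $e^cF_j=G^++\kappa G^-$ has
$$G^+=\cosh c\;F^++\kappa\sinh c\;F^-,\qquad G^-=\kappa^{-1}\sinh c\;F^++\cosh c\;F^-.$$

- If $N_j$ is odd, (21) gives $Lf=0$ at $E_j$, so $a_-(0)=0$ and $a_+(0)\ne0$. Solving $\kappa\tanh c=a_-/a_+$ gives $f\doteq G^+$.
- If $N_j$ is even, then $Lf\ne0$ at $E_j$, so $a_-(0)\ne0$. Solving $\tanh c=\kappa a_+/a_-$ gives $f\doteq G^-$.

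The factor hidden in $\doteq$ does not affect (11). Thus $f$ is the family (13).

**Theorem 4.** *A smooth solution of (1) is a rational soliton of order $\mathbf N$, on some background with spectral polynomial $R$, if and only if it has a Lax matrix satisfying (23).*

A Lax matrix that vanishes at $\zeta_j$ can be divided by $\lambda-E_j$. Therefore every algebro-geometric solution whose spectral polynomial has only positive zeros of odd multiplicity is either a background or a rational soliton. In the second case it obeys Theorems 2 and 3.

## 6. Conclusions

The rational one- and two-soliton solutions of [1] are the first members of a family indexed by a finite-gap background and by one integer for each branch point. We have shown that all members are regular, characterized them by their Lax matrices, and resolved them into single solitons with a uniform error bound. The number, positions and polarities of the solitons are explicit.

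Two features of the background drive the proof. The count of zeros in the gaps makes the speeds distinct and the cubic dispersion non-zero. Formula (8) keeps the denominator of each soliton a fixed distance from the real axis. Complex branch points, zeros of even multiplicity and stability under general perturbations are not treated here.

## Appendix A. The isospectral set

The following arguments adapt the classical theory of polynomial Lax matrices [21].

**Compactness.** For $\lambda<0$ we have $A^2+|\lambda||B|^2=R$. This bounds all coefficients of $A$ and $B$, so $\mathcal T$ is compact.

**Dimension.** The set $\mathcal T$ is defined by $2g+2$ real equations in $3g+3$ real unknowns. Their linearization is
$$(\dot A,\dot B)\mapsto2A\dot A-\lambda\big(\bar B\dot B+B\dot{\bar B}\big),\qquad \deg\dot A,\ \deg\dot B\le g.$$
The polynomials $A$, $\lambda B$ and $\lambda\bar B$ have no common zero, because $R(0)\neq0$ and $R$ has simple zeros. So any polynomial of degree at most $2g+1$ is congruent modulo $A$ to $\lambda(\bar Bb_1+Bb_2)$, with $\deg b_1,\deg b_2\le g$. The difference is $A$ times a polynomial of degree at most $g$. Taking real parts shows that the linearization is onto. Hence $\mathcal T$ is a manifold of dimension $g+1$.

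**Commutativity.** Write $\lambda^{k-g-1}L=M_k+M_k^-$. The matrix $[M_k,L]=-[M_k^-,L]$ is a polynomial of degree at most $2g+1$ in $\zeta$, with the symmetries of $L$. It preserves $\det L$, so it is tangent to $\mathcal T$. Moreover,
$$\partial_kM_l-\partial_lM_k+[M_l,M_k]=[M_l^-,M_k^-]_+=0 .$$
Thus the linear systems are compatible and the flows commute.

**Independence.** Suppose that a linear combination $M$ of $M_1,\dots,M_{g+1}$ commutes with $L$. Both matrices are traceless, and $L(\zeta)\ne0$ for every complex $\zeta$. So $M$ is a polynomial multiple of $L$, and by degrees the multiplier is constant. It is zero because $M(0)=0$. The leading terms $i\lambda^k\sigma_3$ of the $M_k$ then force all coefficients of the combination to vanish.

Each component of $\mathcal T$ is therefore a compact connected manifold with $g+1$ commuting, pointwise independent vector fields. By the Liouville–Arnold lemma it is a torus on which their flows are translations.
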